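\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\section}{\normalfont\scshape\large}{\S\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\scshape}{\thesubsection.}{0.5em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dia}{\Diamond}
\newcommand{\imp}{\supset}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\Ser}{\mathbf{D}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\DD}{\mathbf{DD}}
\newcommand{\CDo}{\mathbf{CD}}
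\newcommand{\NE}{\mathbf{NE}}
\newcommand{\BF}{\mathbf{BF}}
\newcommand{\EBR}{\mathbf{EBR}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\QK}{\mathsf{QK}}

\title{Axiomatizing Quantified Modal Logics:\\ A Trichotomy for Horn Conditions and a Lemmon--Scott Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We settle two axiomatization problems for quantified modal logics (QMLs). The first, left open by Lyon and Orlandelli, concerns the QMLs with equality defined by path conditions, seriality, and conditions on inner domains. Each of them is axiomatized by the expected axioms together with the Extended Barcan Rule. Without that rule there is a decidable trichotomy: the expected axioms suffice, or one further axiom is needed and suffices, or the logic has no finite axiomatization. The last case already occurs for the axiom $\dia\dia\phi\imp\Box\dia\phi$. The second problem concerns standard Kripke semantics with increasing domains. We determine, for all exponents, whether quantified $\mathsf K$ extended by the Lemmon--Scott axiom $\dia^a\Box^b\phi\imp\Box^c\dia^d\phi$ is complete. For example, every axiom $\dia^c\phi\imp\dia^b\phi$ with $b,c\geq1$ gives a complete logic, the convergence axiom does not, and $\dia\Box^{c+1}\phi\imp\Box^c\dia^2\phi$ does so exactly when $c\leq2$.

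\section{Introduction}

A theorem of Lemmon and Scott~\cite{LS} states that adding any axiom $\dia^a\Box^b\phi\imp\Box^c\dia^d\phi$ to the modal logic $\mathsf K$ gives a system that is complete for the corresponding frames. The axioms $\mathbf T$, $\mathbf D$, $\mathbf B$, $\mathbf 4$, $\mathbf 5$, density, and convergence all have this form. For quantified modal logics (QMLs), completeness has instead been established or refuted largely one case at a time. Over increasing domains, it is known for `one-way' Horn conditions such as transitivity~\cite{GSS}, for $\mathsf{S4.2}$~\cite{CG}, and for density~\cite{Sh18}. It fails for many extensions of $\mathsf{S4}$~\cite{Ghi} and for $\mathsf{K5}$~\cite{Sh23}. Over constant domains, it holds for universal frame conditions~\cite{TO} and fails for convergence~\cite{Cre}.

Proof theory has achieved more uniformity. Lyon and Orlandelli~\cite{LO} give cut-free nested sequent systems for all QMLs with equality that are defined by \emph{path conditions}, seriality, and the usual conditions on inner domains. They note that no axiomatic completeness theorem covers this class, and they leave its axiomatization open. They also observe that their quantifier rule contains the \emph{Extended Barcan Rule} ($\EBR$), which introduces a quantifier underneath modalities. One would like to know whether this rule is merely convenient, or whether it does something that finitely many ordinary axioms cannot do.

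In this paper, we answer these questions and determine how much of the Lemmon--Scott theorem survives quantification. Our contributions are as follows:
\begin{itemize}
\item[(1)] We show that the expected axioms, together with $\EBR$, are complete for every logic of~\cite{LO} (Theorem~\ref{thm:ebr}).
\item[(2)] For every finite set of the conditions of~\cite{LO}, we determine whether $\EBR$ is redundant, can be replaced by one explicit axiom, or cannot be replaced by any set of axioms with boundedly many variables (Theorem~\ref{thm:horn}). In particular, a single Horn condition can define a QML that is not finitely axiomatizable. This also happens in standard Kripke semantics without equality (Corollary~\ref{cor:std}).
\item[(3)] We determine exactly which Lemmon--Scott axioms yield a complete extension of quantified $\mathsf K$ (Theorem~\ref{thm:ls}).
\end{itemize}

The closest earlier work is Shehtman's. In~\cite{Sh23} he proves incompleteness for a continuum of logics around $\mathsf{K5}$, completes some of them by a single axiom, and introduces the \emph{boxing} operation. Our additional axiom and Lemma~\ref{lem:box} extend that idea. His theorem on density~\cite{Sh18} is one case of~(3). Item~(1) is an application of Thomason's canonical model~\cite{Tho} (see also~\cite{Cor,HC}). Amalgamating theories to close a diagram of worlds goes back to Corsi and Ghilardi~\cite{CG}, and permutations of the domain were used to prove incompleteness by Cresswell~\cite{Cre}. Lemma~\ref{lem:cyclic} is in the spirit of the analyses of Horn conditions in~\cite{HS,MO}.

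\paragraph{Paper Organization.}
Section~\ref{sec:prelim} introduces the logics and the models used to study provability. Section~\ref{sec:horn} treats the Horn-characterizable QMLs, and Section~\ref{sec:ls} treats the Lemmon--Scott axioms. We conclude in Section~\ref{sec:concl}. The proof of one combinatorial lemma is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and Semantics}

Formulae are built from variables, constants, predicates, and equality by the Boolean connectives, $\forall$, and $\Box$. We abbreviate $\exists x(x=t)$ by $\E t$. As in~\cite{LO}, a \emph{frame} $\langle W,R,U,D\rangle$ consists of a relation $R$ on a set $W$ of worlds, a non-empty \emph{outer domain} $U$, and \emph{inner domains} $D_w\subseteq U$. A \emph{model} interprets constants rigidly in $U$ and interprets predicates, at each world, by relations on $U$. Equality is identity, and at $w$ the quantifiers range over $D_w$. A \emph{formula over} $Y\subseteq U$ is a formula whose free variables have been given values in $Y$, called its \emph{parameters}. A formula is \emph{valid} on a frame if it is true at all worlds of all models on that frame, for all parameters in $U$.

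We write $R^i(w)$ for the set of worlds reached from $w$ in exactly $i$ steps. A world is an \emph{ancestor} of every world it reaches, itself included. We consider the following conditions, and use the same name for a condition and its axiom.
\begin{center}
\begin{tabular}{l|l|l}
Name & Frame condition & Axiom\\\hline
$\Ser$ & $R(w)\neq\emptyset$ & $\Box\phi\imp\dia\phi$\\
$\G(n,k)$ & $wR^nu$ and $wR^kv$ imply $uRv$ & $\dia^k\phi\imp\Box^n\dia\phi$\\
$\ID$ & $wRv$ implies $D_w\subseteq D_v$ & $\Box\forall x\phi\imp\forall x\Box\phi$\\
$\DD$ & $wRv$ implies $D_w\supseteq D_v$ & $\forall x\Box\phi\imp\Box\forall x\phi$ \ ($\BF$)\\
$\CDo$ & $D_w=U$ & $\forall x\phi\imp\phi(t/x)$\\
$\NE$ & $D_w\neq\emptyset$ & $\forall x\phi\imp\exists x\phi$
\end{tabular}
\end{center}
Throughout, $\C$ is a set of these conditions, and a \emph{$\C$-frame} is a frame satisfying them. A path condition $\G(n,k)$ is \emph{two-way} if $n\geq1$, and \emph{one-way} otherwise. We adopt two conventions that do not change the class of frames: if $\CDo\in\C$ then $\DD\in\C$, and if $\C$ contains $\G(0,0)$ and a two-way condition, then it contains $\G(1,0)$.

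The Lemmon--Scott axiom $\LS(a,b,c,d)$ is $\dia^a\Box^b\phi\imp\Box^c\dia^d\phi$. Its condition says that $R^b(u)\cap R^d(v)\neq\emptyset$ whenever $wR^au$ and $wR^cv$. Thus $\G(n,k)$ is $\LS(k,0,n,1)$.

In the \emph{standard setting}~\cite{GSS,HC}, the language has neither constants nor equality, frames satisfy $\ID$ and $\NE$, and validity requires truth at $w$ only for parameters in $D_w$.

\subsection{Axiom Systems}

The system $\Hi(\C)$ has as axioms the tautologies, the axioms of $\C$, and the schemata
\begin{gather*}
\Box(\phi\imp\psi)\imp(\Box\phi\imp\Box\psi),\qquad
\forall y(\forall x\phi\imp\phi(y/x)),\qquad
\forall x\forall y\phi\imp\forall y\forall x\phi,\\
\forall x(\phi\imp\psi)\imp(\forall x\phi\imp\forall x\psi),\qquad
\phi\imp\forall x\phi\ \ (x\text{ not free in }\phi),\\
t=t,\qquad t=s\land\phi(t/x)\imp\phi(s/x),\qquad t\neq s\imp\Box(t\neq s).
\end{gather*}
Its rules are the \emph{ordinary rules}: modus ponens, necessitation, and generalization. The system $\Hi^+(\C)$ has in addition the rule $\EBR$, in which $x$ is not free in $\phi_0,\dots,\phi_j$:
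\[
\frac{\phi_0\imp\Box(\phi_1\imp\cdots\imp\Box(\phi_j\imp\Box\psi)\cdots)}
{\phi_0\imp\Box(\phi_1\imp\cdots\imp\Box(\phi_j\imp\Box\forall x\psi)\cdots)}\,.
\]
Both systems prove $\forall x\E x$, $\forall x\phi\land\E t\imp\phi(t/x)$, and $t=s\imp\Box(t=s)$; see~\cite{Cor}.

In the standard setting, $\QK+\Lambda$ consists of classical first-order logic, the distribution axiom for $\Box$, the axioms in $\Lambda$, and the ordinary rules. A system is \emph{complete} if it proves every formula valid on the frames satisfying its conditions. By the Lemmon--Scott theorem, each of our systems proves all instances of the \emph{propositional} formulae valid on its frames. We use this fact without further comment. We write $\Box^-\Delta$ for $\{\psi\mid\Box\psi\in\Delta\}$.

\begin{definition}[Width]
The \emph{width} of a formula is the largest number of variables free in one of its subformulae. An \emph{instance} of a formula results from substituting terms for free variables and formulae for predicates, avoiding capture. A set $\Sigma$ \emph{axiomatizes} a logic if the logic is the closure of the instances of $\Sigma$ under the ordinary rules.
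\end{definition}

Every finite axiomatization has bounded width, as does every axiomatization that uses finitely many individual variables.

\subsection{Local Models}

\begin{definition}[Local Model]
A \emph{local model} is a model together with non-empty sets $U_w$ such that $D_w\subseteq U_w\subseteq U$, each $U_w$ contains the values of the constants, and $wRv$ implies $U_w\subseteq U_v$. A formula \emph{holds} in it if it is true at each $w$ for all parameters in $U_w$. In the standard setting we take $U_w=D_w$. Two worlds are \emph{twins over} $Y$ if they satisfy the same formulae over $Y$.
\end{definition}

The formulae that hold in a local model are closed under the ordinary rules, though not necessarily under $\EBR$. The next two lemmas are familiar (cf.~\cite{Cor,GSS}).

\begin{lemma}[Tree Models]\label{lem:tree}
Let $\phi$ be consistent in $\Hi(\C)$, possibly extended by further schemata. Then $\phi$ is true, for some parameters in $U_r$, at the root $r$ of a countable local model in which all theorems hold, $R$ is the child relation of a tree, and $U_w$ is the union of $U_r$ and the sets $D_y$ for ancestors $y$ of $w$. The model satisfies those of $\Ser$, $\ID$, $\NE$ that belong to $\C$. The same is true for $\QK+\Lambda$ in the standard setting.
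\end{lemma}

\begin{proof}
If $y$ is fresh, adding $\exists x\psi\imp\E y\land\psi(y/x)$ to a consistent set preserves consistency. So, given infinitely many fresh variables, every consistent set extends to a maximal consistent set with such witnesses. Let $\Delta_r$ be such an extension of $\{\phi\}$. For each $\dia\psi\in\Delta_w$, give $w$ a child labeled by such an extension of $\Box^-\Delta_w\cup\{\psi\}$.

The objects at $w$ are its terms modulo the equations in $\Delta_w$. As equations and their negations pass to children, we may regard these as objects at the children too. Let $D_w$ consist of the objects $t$ with $\E t\in\Delta_w$, and read the predicates off $\Delta_w$. By induction, the formulae true at $w$ are those in $\Delta_w$. The three axioms yield $\dia\top$, $\E t\imp\Box\E t$, and $\exists x\top$, respectively. Let $U_r$ be the set of objects at $r$, and define the other $U_w$ as stated. In the standard setting, omit $\E$ and the equations.
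\end{proof}

\begin{lemma}[One-Way Closure]\label{lem:oneway}
If some one-way path axioms hold in a local model, then closing $R$ under their conditions does not change the truth at any $w$ of formulae over $U_w$.
\end{lemma}

\begin{proof}
Consider the pairs $(w,v)$ such that $w$ is an ancestor of $v$, and $w\Vdash\Box\psi$ implies $v\Vdash\psi$ for all $\psi$ over $U_w$. This relation contains $R$. It satisfies $\G(0,k)$ whenever $\Box\psi\imp\Box^k\psi$ holds, so it contains the closure. The claim follows by induction on formulae.
\end{proof}

\begin{lemma}[Boxing]\label{lem:box}
Let $F$ be a finite serial propositional frame that refutes a formula $\lambda(S)$ in one propositional letter. There is a local model with $U_w=D_w$, satisfying $\Ser$, $\ID$, and $\NE$, in which every Lemmon--Scott axiom valid on $F$ holds, while $\forall x\lambda(Px)$ is false at every world.
\end{lemma}

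\begin{proof}
Let $D_i=\{0,\dots,i\}\times F\times\N$. A world is a pair $(i,g)$, where $g\colon D_i\to F$ satisfies $g(i,f,j)=f$ for all $f,j$; its domain is $D_i$. It sees $(i+1,g')$ if $g(o)$ sees $g'(o)$ in $F$ for every $o\in D_i$. Let $Po$ be true at $(i,g)$ if the refuting valuation makes $S$ true at $g(o)$. All other predicates are empty. The constants denote a single element of $D_0$, which we always count among the parameters.

By induction, the truth at $(i,g)$ of a formula with distinct parameters $o_1,\dots,o_m$ depends only on the tuple $(g(o_1),\dots,g(o_m))$. For the quantifier, this is because $g$ takes every value infinitely often. For $\Box$, seriality implies that the tuples arising at the successors of $(i,g)$ are exactly the successors of this tuple in the direct power $F^m$. Lemmon--Scott conditions are preserved by direct powers, so the axioms hold. Finally, $\lambda(Po)$ is false at $(i,g)$ whenever $\lambda(S)$ is false at $g(o)$.
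\end{proof}

\section{Horn-Characterizable Logics}\label{sec:horn}

We begin with the systems that contain $\EBR$.

\begin{theorem}[Completeness with $\EBR$]\label{thm:ebr}
For every $\C$, the system $\Hi^+(\C)$ is sound and complete.
\end{theorem}

\begin{proof}
Soundness is routine. For completeness, define \emph{templates} by $T::=[\,\cdot\,]\mid\chi\imp T\mid\Box T$. By $\EBR$ and generalization, we may infer $T[\forall x\psi]$ from $T[\E y\imp\psi(y/x)]$ when $y$ is fresh. Call a set $\Gamma$ \emph{closed} if it implies $T[\forall x\psi]$ whenever it implies $T[\E t\imp\psi(t/x)]$ for all terms $t$. Then $\emptyset$ is closed. If $\Gamma$ is closed, so is $\Gamma\cup\{\chi\}$, by the templates $\chi\imp T$. If $\Delta$ is closed and maximal consistent, then $\Box^-\Delta$ is closed, by the templates $\Box T$. Every consistent closed set has a closed maximal consistent extension: in Lindenbaum's construction, whenever $\neg T[\forall x\psi]$ is added, some $\neg T[\E t\imp\psi(t/x)]$ can be added as well.

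Let $\Delta R\Delta'$ mean $\Box^-\Delta\subseteq\Delta'$. Given a consistent formula, take as worlds the closed maximal consistent sets reachable from one that contains it. They all contain the same equations. Let $U$ be the set of terms modulo these equations, let $D_\Delta=\{t\mid\E t\in\Delta\}$, and read the predicates off $\Delta$. By the preceding paragraph, truth at $\Delta$ coincides with membership in $\Delta$.

Suppose $\G(n,k)\in\C$, $\Delta R^n\Delta'$, and $\Delta R^k\Delta''$. If $\psi\in\Delta''$, then $\dia^k\psi\in\Delta$, so $\dia\psi\in\Delta'$. Hence $\Delta'R\Delta''$. The other conditions hold because the axioms $\Ser$, $\ID$, $\DD$, $\CDo$, $\NE$ yield, respectively, $\dia\top$, $\E t\imp\Box\E t$, $\neg\E t\imp\Box\neg\E t$, $\E t$, and $\exists x\top$.
\end{proof}

We will also use the known counterpart for the standard setting~\cite{HC,TO}: if $\Lambda$ consists of Lemmon--Scott axioms with universal conditions, and possibly $\Ser$, then $\QK+\Lambda+\BF$ is complete for the constant domain frames satisfying $\Lambda$.

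\begin{definition}
Suppose $\C$ contains two-way conditions. Let $n_0$, $k_0$, and $h$ be the least values of $n$, of $k$, and of $\max(n,k)$ among its two-way conditions $\G(n,k)$. Let $p$ be the greatest common divisor of the numbers $|k-n-1|$, taken over all $\G(n,k)\in\C$. A \emph{shortcut} is a condition $\G(0,k)$ with $k\geq2$. A world is \emph{live} if it satisfies $\dia^h\top$. We call $\C$ \emph{perpetual} if $\Box^h\dia\top$ is valid on all $\C$-frames.
\end{definition}

Let $J$ be the closure of the path $0\to1\to\dots\to h$ under the path conditions in $\C$. Every path of length $h$ in a $\C$-frame is a homomorphic image of $J$. So $\C$ is perpetual iff $\Ser\in\C$ or the point $h$ has a successor in $J$. The following classification is therefore decidable.

\begin{theorem}[Trichotomy]\label{thm:horn}
Let $\C$ be finite. If $\DD\in\C$, or if $\C$ has no two-way condition, then $\Hi(\C)$ is complete. For all other $\C$:
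\begin{itemize}
\item[(1)] If $\C$ is perpetual and $k_0=0$, then $\Hi(\C)$ is complete.
\item[(2)] Suppose $\C$ is perpetual and $k_0\geq1$. Suppose also that either $k_0=1$, or $\ID\in\C$ and $k_0\leq n_0$, or $\ID\in\C$ and $\C$ contains a shortcut. Then $\Hi(\C)$ is incomplete, and it becomes sound and complete on adding the schema
\[
\X:\qquad \dia^h\top\imp\Box^{k_0}\forall x(\Box^p\phi\imp\phi).
\]
\item[(3)] In every remaining case, the logic of the $\C$-frames has no axiomatization of bounded width.
\end{itemize}
\end{theorem}

For a single path condition $\G(n,k)$, the theorem reads as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
Inner domains & Expected axioms suffice & One more axiom & No finite axiomatization\\\hline
unrestricted & $n=0$ or $k=0$ & $n\geq1$, $k=1$ & $n\geq1$, $k\geq2$\\
increasing & $n=0$ or $k=0$ & $1\leq k\leq n$ & $1\leq n<k$\\
decreasing, constant & always & never & never
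\end{tabular}
\end{center}

\subsection{Eliminating the Extended Barcan Rule}

\begin{lemma}\label{lem:derive}
$\Hi(\C)$ is closed under $\EBR$ if $\DD\in\C$, or if all $\C$-frames satisfy $\Ser$ and $\G(e,0)$ for some fixed $e\geq1$. If the frames of $\QK+\Lambda$ satisfy the latter hypothesis, then $\QK+\Lambda$ proves $\BF$.
\end{lemma}

\begin{proof}
Given $\BF$, generalize the premise and move the quantifier inwards. Under the second hypothesis, $\phi\imp\Box\dia^e\phi$ and $\dia^e\Box\phi\imp\phi$ are theorems. So $\alpha\imp\Box\beta$ is a theorem iff $\dia^e\alpha\imp\beta$ is. Using this repeatedly, rewrite the premise as $\alpha\imp\psi$ with $x$ not free in $\alpha$, infer $\alpha\imp\forall x\psi$, and undo the rewriting. In the standard setting, apply the rule to $\forall x\Box\phi\imp\Box\phi$.
\end{proof}

\begin{proposition}\label{prop:easy}
$\Hi(\C)$ is complete if $\DD\in\C$, if $\C$ has no two-way condition, or if $\C$ is perpetual and $k_0=0$. Moreover, whenever $\C$ has a two-way condition, every consistent formula $\phi\land\neg\dia^h\top$ is satisfiable on a $\C$-frame.
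\end{proposition}

\begin{proof}
If $\DD\in\C$, use Lemma~\ref{lem:derive} and Theorem~\ref{thm:ebr}. Otherwise, take a tree model of the given consistent formula. If there is no two-way condition, apply Lemma~\ref{lem:oneway}. The same works if the root is not live: then $\G(0,0)\notin\C$, the closure has no path of length $h$, and the two-way conditions hold vacuously.

Finally, suppose $\C$ is perpetual, $\G(n,0)\in\C$ with $n\geq1$, and the root is live. In a $\C$-frame, a live world starts an infinite path and so lies on a cycle. Every world it reaches then ends a path of length $h$, and so has a successor. Thus $\dia^h\top\imp\Box\dia^h\top$ is a theorem, and the tree is serial. Hence all theorems of $\Hi(\C\cup\{\Ser\})$ hold in it. That system is complete by Lemma~\ref{lem:derive}, so the formula is satisfiable.
\end{proof}

Call a frame \emph{cyclic of period $q$} if its worlds fall into non-empty \emph{classes} $K_i$, $i\in\mathbb Z/q$, such that $R=\bigcup_iK_i\times K_{i+1}$.

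\begin{lemma}[Cyclic Frames]\label{lem:cyclic}
Let $\C$ be perpetual with $k_0\geq1$, and suppose $k_0\leq n_0$ or $\C$ contains a shortcut. Then $p\geq1$. If $w$ is a live world of a $\C$-frame, then $K=\bigcup_{i\geq k_0}R^i(w)$ is cyclic of period dividing $p$, and each $R^i(w)$ with $i\geq k_0$ lies within one class.
\end{lemma}

\begin{proof}
Write $k=k_0$. Either hypothesis gives a condition with a non-zero contribution to $p$. The frame satisfies $\G(n,k)$ for some $n\geq k$, since a shortcut $\G(0,l)$ lets us increase $n$ by $l-1$. Put $e=n-k+1$.

Let $y$ be live. As $y$ starts an infinite path, $R^k(y)$ has a live member $u$. Every such $u$ reaches $R^n(y)$ in $n-k$ steps, so $uR^ev$ for all $v\in R^k(y)$. In particular $u$ lies on a cycle, so every world it reaches is live. Therefore
\begin{equation}\label{eq:class}
\text{all members of $R^k(y)$ are live, and any two of them are related by $R^e$.}
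\end{equation}
Let $u\in R^k(y)$, and let $y'$ follow $y$ on a path of length $k$ to $u$. Then $y'$ is live and $R(u)\subseteq R^k(y')$. Some member of $R(u)$ leads back to $u$, so by~\eqref{eq:class} they all do. Moreover, if $uR^ev$ then $v\in R^n(y')$, so $R(u)\subseteq R(v)$. By induction these observations apply to all $u\in K$. Hence $K$ is strongly connected.

Let $q$ be the greatest common divisor of the lengths of the cycles in $K$, so that $q$ divides $e$. Classify the worlds of $K$ by path length modulo $q$ from a fixed world. Two worlds in one class are joined, in each direction, by paths of every sufficiently large length divisible by $q$. Choosing lengths divisible by $e$, we see that they have the same successors. So $K$ is cyclic of period $q$. Such a frame satisfies $\G(n',k')$ iff $q$ divides $k'-n'-1$, whence $q$ divides $p$. The last claim follows from~\eqref{eq:class}.
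\end{proof}

\begin{proposition}\label{prop:two}
Case~(2) of Theorem~\ref{thm:horn} holds.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cyclic} applies and shows that $\X$ is valid. The two-point frame in which both points see just the second point satisfies $\Ser$ and every $\G(n,k)$ with $k\geq1$, and it refutes $\Box^pS\imp S$. By Lemma~\ref{lem:box}, $\Hi(\C)$ does not prove $\X$.

Now let $\T$ be a tree model of $\Hi(\C)+\X$ with root $r$. We must find a world in a model on a $\C$-frame that satisfies a given formula true at $r$. By Proposition~\ref{prop:easy} we may assume that $r$ is live. Call a node \emph{deep} if its depth is at least $k_0$, and \emph{shallow} otherwise. As $\dia^h\top\imp\Box^i\dia^h\top$ is a theorem for $i\geq k_0$, the deep nodes and their ancestors are live.

\smallskip
\emph{Step 1: every deep node $t$ satisfies $\Box^p\psi\imp\psi$ for all $\psi$ over $U_t$.}
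Let $t^-$ be the ancestor $k_0$ steps before $t$. Since $k_0=1$ or $\ID\in\C$, we have $U_t=U_{t^-}\cup D_t$. We use induction on the number of parameters outside $U_{t^-}$, for all $t$ simultaneously. With no such parameter, the claim follows from a propositional validity at $t^-$. With one, it follows from $\X$.

Suppose it fails with $j+1\geq2$ such parameters. Quantifying $j$ of them, we find that $t$ satisfies a formula $\chi=\exists x_1\dots x_j(\Box^p\psi\land\neg\psi)$ with one parameter outside $U_{t^-}$. The one-parameter case, used $k_0$ times, gives $t\Vdash\dia^{pk_0}\chi$. Choose $u\in R^{pk_0}(t)$ satisfying $\chi$. Then $U_t\subseteq U_{u^-}$, so the claim fails at $u$ with at most $j$ parameters outside $U_{u^-}$. This contradicts the induction hypothesis.

\smallskip
\emph{Step 2: a cyclic model.}
Let $\C'$ consist of $\Ser$, $\G(2p-1,0)$, $\G(p,1)$, and the domain conditions of $\C$. If $\lambda$ is one of the first three axioms, then $\dia^h\top\imp\Box^{pk_0}\lambda$ is a theorem by Lemma~\ref{lem:cyclic}. By Step~1, $\lambda$ holds in the submodel of deep nodes. So all theorems of $\Hi(\C')$ hold there, and this system is complete by Lemma~\ref{lem:derive}.

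Fix a node of depth $k_0$. By compactness, the formulae over $U_r$ true at that node are realized at the root of a model on a $\C'$-frame. A rooted $\C'$-frame is strongly connected, so by Lemma~\ref{lem:cyclic} it is cyclic of some period $q$ dividing $p$. Regard the model as a two-sorted first-order structure, and let $\K$ be an $\aleph_1$-saturated elementary extension. Let $K_0$ be the class of the root, and let $f_r$ map $U_r$ to the realizing objects.

\smallskip
\emph{Step 3: matching all nodes of depth $k_0$.}
For shallow $s$, let $L(s)$ be the set of its descendants of depth $k_0$. We first show that
\begin{equation}\label{eq:transfer}
\text{if $t,t'\in L(s)$, $\psi$ is over $U_s$, and $t'\Vdash\psi$, then $t\Vdash\dia^p\psi$.}
\end{equation}
Let $j$ be $pk_0$ plus the distance from $s$ to $t$. By Step~1, $t'\Vdash\dia^{pk_0}\psi$, so $s\Vdash\dia^j\psi$. By Lemma~\ref{lem:cyclic}, $\dia^h\top\land\dia^j\psi\imp\Box^j\dia^p\psi$ is a theorem. Hence $t\Vdash\Box^{pk_0}\dia^p\psi$, and Step~1 gives~\eqref{eq:transfer}.

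We define maps $f_s$ on $U_s$ for shallow $s$, each extending the map of its parent, with the following property: every $t\in L(s)$ has a \emph{match} in $K_0$, that is, a world satisfying the same formulae over $U_s$ when parameters are read through $f_s$. It suffices to match one $t\in L(s)$. Indeed, by~\eqref{eq:transfer} each formula true at another $t'\in L(s)$ is then true somewhere in $K_0$, and saturation provides a match for $t'$.

Thus $f_r$ has the property. Let $s'$ be a shallow child of $s$, and suppose $t\in L(s')$. Then $k_0\geq2$, so $\ID\in\C$ and $U_{s'}\setminus U_s\subseteq D_t$. In any formula over $U_{s'}$ true at $t$, we can therefore quantify the new parameters existentially, and the result is true at the match of $t$. By saturation, $f_s$ extends to a map $f_{s'}$ under which that world is still a match. If $L(s')=\emptyset$, extend $f_s$ injectively by new objects. All the maps are injective, since matches preserve inequalities.

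\smallskip
\emph{Step 4: gluing.}
Form a model from $\K$ and the shallow nodes, transporting the domains and predicates of each $s$ along $f_s$. Keep the edges between shallow nodes. For each child $t$ of $s$ of depth $k_0$, let $s$ see a match of $t$. This is a local model if we let $U_y$ be the whole outer domain for $y$ in $\K$. By induction, shallow nodes satisfy the same formulae as before, and the conditions $\Ser$, $\ID$, $\NE$ in $\C$ are satisfied. The one-way axioms of $\C$ hold, so we may close under their conditions by Lemma~\ref{lem:oneway}. This leaves $\K$ unchanged. As $\G(0,0)\notin\C$, edges between shallow nodes still increase depth.

Give each shallow node its depth as \emph{level}, and give $K_i$ the level $k_0+i$. Every edge raises the level by $1$ modulo $q$. Let $\G(n,k)\in\C$ be two-way, $wR^nu$, and $wR^kv$. As $k\geq k_0$, the world $v$ lies in $\K$. As $q$ divides $k-n-1$, its level is that of $u$ plus one. So $uRv$ if $u$ lies in $\K$.

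If $u$ is shallow, then $n<k_0$, so $\C$ contains a shortcut $\G(0,l)$. Since $w$ reaches $\K$, it is live. In a $\C$-frame, if $w$ is live then each member of $R^n(w)$ sees a live member of $R^k(w)$, so $\dia^h\top\imp\Box^n\dia^h\top$ is a theorem. So is $\dia^h\top\imp\dia\dia^h\top$. Hence $u$ starts an infinite path and reaches $\K$. It follows that $uR^Nv$ for all large $N\equiv1\pmod{l-1}$, and the shortcut gives $uRv$.
\end{proof}

\subsection{Logics without a Finite Axiomatization}

We obtain the negative results by removing edges whose absence cannot be detected with few parameters.

\begin{lemma}[Missing Edges]\label{lem:edges}
Let $\M$ be a local model with a world $r$ such that $U_r=\{0\}$ and every other world generates a $\C$-frame. Suppose that enlarging $R$ to $R'$ gives a local model on a $\C$-frame. Suppose also that, whenever $yR'y'$ and $Y\subseteq U_y$ has at most $m$ elements, some member of $R(y)$ is a twin of $y'$ over $Y\cup\{0\}$ in $\M$. Then every instance of a valid formula of width at most $m$ holds in $\M$.
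\end{lemma}

\begin{proof}
Let $\phi^*$ be an instance of such a formula $\phi$. It is valid, so we need only consider $r$, where all its parameters equal $0$. Let $\M'$ have the relation $R'$, and let it interpret each predicate by the extension in $\M$ of the formula substituted for it. By induction, a subformula $\chi$ of $\phi$ over $U_y$ is true at $y$ in $\M'$ iff $\chi^*$ is true at $y$ in $\M$. The case of $\Box$ follows from the assumption on twins, since $\chi$ has at most $m$ free variables. As $\phi$ is true at $r$ in $\M'$, we are done.
\end{proof}

\begin{proposition}\label{prop:three}
Case~(3) of Theorem~\ref{thm:horn} holds.
\end{proposition}

\begin{proof}
Fix $m$ and put $M=m+1$. It suffices to find a model as in Lemma~\ref{lem:edges} whose root refutes a valid sentence. One of the following applies:
\begin{itemize}
\item[(a)] $\C$ is not perpetual;
\item[(b)] $n_0<k_0$ and $\C$ has no shortcut;
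\item[(c)] $k_0\geq2$, $\ID\notin\C$, and the hypotheses of Lemma~\ref{lem:cyclic} hold.
\end{itemize}

\emph{Cases (a) and (b).}
In case~(a), let $\ell=h$ and let $J$ be the closure of the path $0\to\dots\to\ell$. Here $\Ser,\G(0,0)\notin\C$, and $\ell$ has no successor in $J$. Every edge of $J$ increases the index. Indeed, as long as this is so, a two-way condition can only be applied at $0$ with $\max(n,k)=h$. As $\ell$ gains no successor, we must then have $n<k=h$, and the new edge leads from another point to $\ell$. Fix one such $\G(n,k)\in\C$.

In case~(b), let $\ell=n_0+1$, let $J$ be the path $0\to\dots\to\ell$ with a loop at $\ell$, and fix $\G(n,k)\in\C$ with $n=n_0$. In both cases $J$ satisfies the relational conditions in $\C$, and every edge required by a two-way condition ends at $\ell$.

Replace the point $0$ of $J$ by $r$, the points $1,\dots,\ell-1$ by two copies $A$ and $B$, and $\ell$ by the set $Z=\{z_1,z_2,\dots\}$. Let $R'$ relate two worlds if their originals are related in $J$, except that there are no edges between $A$ and $B$. The inner domain is $\{0\}$ at $r$, $\{0,\dots,M\}$ on $A$, and $\N$ on $B\cup Z$; put $U_y=D_y$. Let $P$ be true of $i$ alone at $z_i$, and empty elsewhere. With $R'$ this is a $\C$-frame, because no path meets both $A$ and $B$, and the edges required by two-way conditions end in $Z$.

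Obtain $R$ by deleting the edges from $A$ to $z_i$ for $i>M$. The subframes generated by worlds of $B\cup Z$ are unchanged. A world of $A$ also generates a $\C$-frame. In case~(a) it generates an induced subframe for $R'$. In case~(b) all paths of length at least $n_0$ in that subframe end in the cluster $Z$. Given $i>M$ and a set $Y$ of at most $m$ elements of $\{0,\dots,M\}$, choose $j\in\{1,\dots,M\}\setminus Y$. The transposition of $i$ and $j$ induces an automorphism of the submodel $Z$, so $z_i$ and $z_j$ are twins over $Y\cup\{0\}$. Thus Lemma~\ref{lem:edges} applies.

Let $\pi(x)$ be $\E x\land\forall z(Pz\leftrightarrow z=x)$. The following sentence is true at $r$:
\[
\dia^n\exists x_1\dots x_M\,\Box\Big(\exists zPz\imp\bigvee_i\pi(x_i)\Big)\ \land\
\dia^n\exists y_0\dots y_M\Big(\bigwedge_{i\neq j}y_i\neq y_j\land\bigwedge_j\dia^{k-n}\pi(y_j)\Big).
\]
It is unsatisfiable under $\G(n,k)$. The world witnessing the first conjunct would see each of the worlds where some $\pi(y_j)$ is true. At any world, $\pi$ is true of at most one object, so the $M+1$ objects $y_j$ would be among the $M$ objects $x_i$.

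\smallskip
\emph{Case (c).}
Take worlds $r=w_0,w_1,\dots,w_{k_0}$ and a cluster $Z=\{z_1,\dots,z_M\}$. Each $w_i$ sees every later $w_j$ and all of $Z$. Let $P$ be as before. The inner domain is $\{0,\dots,M\}$ at $w_1$ and $\{0\}$ elsewhere, and $U_y=\{0,\dots,M\}$ for $y\neq r$. Let $R'$ add $w_{k_0}$ to the cluster.

The frame with $R'$ is a $\C$-frame, and so are the subframes for $R$ generated by worlds other than $r$. Indeed, each is transitive, and its paths of length at least $k_0$ end in a cluster that every world sees. If $i\in\{1,\dots,M\}\setminus Y$, then $w_{k_0}$ and $z_i$ are twins over $Y\cup\{0\}$, since they have the same successors, the same inner domain $\{0\}$, and the same atomic facts over this set. So Lemma~\ref{lem:edges} applies. The sentence
\[
\dia^h\top\imp\Box\forall x_1\dots x_M\,\Box^{k_0-1}\Big(\Box^p\bigvee_iPx_i\imp\bigvee_iPx_i\Big)
\]
is valid by Lemma~\ref{lem:cyclic}. It is false at $r$, as is seen by taking $x_i=i$ at $w_1$ and moving to $w_{k_0}$.
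\end{proof}

This proves Theorem~\ref{thm:horn}. The three behaviours do not depend on equality or on free logic.

\begin{corollary}\label{cor:std}
In the standard setting, $\QK+\G(n,k)$ is complete if $n=0$ or $k=0$. If $1\leq k\leq n$, it is incomplete and is completed by $\X$. If $1\leq n<k$, the logic of its frames has no axiomatization of bounded width.
\end{corollary}

\begin{proof}
If $n\geq1$ and $k\leq n$, then $\{\G(n,k)\}$ is perpetual. The proofs of Propositions~\ref{prop:easy} and~\ref{prop:two} apply, with the constant domain theorem in place of Theorem~\ref{thm:ebr}. To make the maps $f_s$ injective, replace each object of $\K$ by uncountably many indiscernible copies.

Let $1\leq n<k$. We claim that for each $i\geq n$, the condition $\G(n,k)$ implies $\G(i,e_i)$ for some $e_i\geq k$. Take $e_n=k$. Given a path $w_0,\dots,w_i$ with $i>n$, put $i'=\max(i-n,n)<i$. Then $w_{i'}$ lies $j<n$ steps after $w_{i-n}$, and by induction it sees all of $R^{e_{i'}}(w_0)$. As $w_i$ sees all of $R^k(w_{i-n})$, we may take $e_i=e_{i'}+k-j-1$.

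Now use the model of case~(b), with a binary predicate $Q$ interpreted as identity. Its root satisfies $\dia^n\exists x_1\dots x_M\Box(\exists zPz\imp\bigvee_iPx_i)$ together with
\[
\dia^n\exists y_0\dots y_M\Big(\bigwedge_j\dia^{k-n}\big(\exists zPz\land\forall z(Pz\imp\Box Qzy_j)\big)\land
\dia^{e_k-n}\bigwedge_{i\neq j}\neg\exists z(Qzy_i\land Qzy_j)\Big).
\]
These are jointly unsatisfiable under $\G(n,k)$. Two of the $M+1$ witnesses at distance $k$ would make $P$ true of the same $x_i$, and both would see the witness at distance $e_k$.
\end{proof}

\section{Lemmon--Scott Axioms}\label{sec:ls}

In this section we work in the standard setting. The axioms $\LS(a,b,c,d)$ and $\LS(c,d,a,b)$ are equivalent, so the following theorem covers all exponents.

\begin{theorem}[Lemmon--Scott Classification]\label{thm:ls}
Let $(a,b)\leq(c,d)$ in the lexicographic order. Then $\QK+\LS(a,b,c,d)$ is complete iff one of the following holds:
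\begin{itemize}
\item[(1)] $a=0$, and either $b\geq1$ or $d\leq1$;
\item[(2)] $a=1$ and $b=c+d-1$, and either $d\geq3$ or $(c,d)\in\{(1,0),(1,2),(2,2)\}$.
\end{itemize}
\end{theorem}

\subsection{Incompleteness}

The exponents not listed in the theorem fall under the next three propositions. In each case we refute a valid sentence in a model where the axiom holds. Note that the axiom holds in a model if, whenever $wR^au$, $wR^cv$, and $Y\subseteq D_w$ is finite, some member of $R^b(u)$ has a twin over $Y$ in $R^d(v)$.

\begin{proposition}
The logic is incomplete if $1\leq a\leq c$, and $a\geq2$ or $a+b\neq c+d$.
\end{proposition}

\begin{proof}
Let $\lambda(S)$ be $\dia^{a-1}\Box^bS\imp\Box^{c-1}\dia^dS$. Under the frame condition, $\lambda$ is true at every world that has a predecessor, so $\Box\forall x\lambda(Px)$ is valid. Let $F$ consist of two paths of length $\ell=\min(a+b,c+d)$, disjoint except for their common root and a common reflexive endpoint. It satisfies $\LS(a,b,c,d)$, as every path of length at least $\ell$ leads to the endpoint. But going $a+b-1$ steps along the first path and $c+d-1$ steps along the second leads to different points. So $F$ refutes $\lambda$, and Lemma~\ref{lem:box} applies.
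\end{proof}

\begin{proposition}
The logic is incomplete if $a=b=0$ and $d\geq2$.
\end{proposition}

\begin{proof}
We use the constant domain $\N$ and worlds arranged in levels modulo $\ell=c+d$. Level $i$ has one \emph{idle} world $e_i$, where $P$ is empty and the letter $S$ is false. It also has \emph{active} worlds $(i,Z)$, where $P$ has extension $Z$ and $S$ is true. Here $Z$ ranges over the infinite, co-infinite subsets of $\N$ if $0\leq i\leq c$, and over the singletons if $c<i<\ell$. An idle world sees the whole next level. An active world $(i,Z)$ sees exactly:
\begin{itemize}
\item $(i+1,Z)$ and $e_{i+1}$, if $i<c$;
\item the worlds $(i+1,\{o\})$ with $o\in Z$, if $c\leq i<\ell-1$;
\item $e_0$ and the worlds $(0,Z')$ with $Z'\cap Z=\emptyset$, if $i=\ell-1$.
\end{itemize}
Permutations of $\N$ induce automorphisms of this model. Let $wR^cv$. If $v$ reaches an idle world in fewer than $d$ steps, then $vR^dw$. Otherwise $v=(c,Z)$, the world $w$ is on level $0$, and $R^d(v)$ contains $e_0$ and every $(0,Z')$ with $Z\not\subseteq Z'$. A permutation fixing any given finite set moves $w$ to one of these worlds. Hence the axiom holds.

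Write $[S]\psi$ for $\Box(S\imp\psi)$ and $\langle S\rangle$ for the dual. Every world $(0,Z)$ satisfies
\[
\forall x\big(\neg Px\imp[S]^c\Box\neg Px\big)\ \land\ \langle S\rangle^c\,\Box\,\exists x\big(Px\land\Box^{d-1}\neg Px\big).
\]
Suppose this were true at a world $w$ of a frame satisfying the condition, with $v$ witnessing $\langle S\rangle^c$. Then $vRyR^{d-1}w$ for some $y$. By the second conjunct, some $o\in D_y\subseteq D_w$ satisfies $P$ at $y$ and $\neg P$ at $w$. This contradicts the first conjunct.
\end{proof}

\begin{proposition}
Let $a=1$, $c\geq1$, and $b=c+d-1$. The logic is incomplete if $c=d=1$, or if $d\leq2$ and $c\geq\max(2,d+1)$.
\end{proposition}

\begin{proof}
A \emph{top} is a world that sees only itself, has domain $\{0,\dots,4\}$, interprets $Q$ as a perfect matching on $\{1,\dots,4\}$, and leaves the other predicates empty. For each $i$, any two tops are isomorphic over $\{0,i\}$, and hence are twins over that set.

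\smallskip
\emph{The case $c=d=1$.}
Let the root have domain $\{0\}$ and see worlds $u_1,u_2,u_3$, where $u_i$ has domain $\{0,i\}$. For each pair $\{i,j\}$, let $u_i$ and $u_j$ see a world $z_{ij}$ with domain $\{0,i,j\}$, at which $A_i$ is true only of $i$ and $A_j$ only of $j$. Let $z_{ij}$ see a top whose matching contains $\{i,j\}$. The frame condition fails only at the $u_i$, where the tops involved are twins. So the axiom holds. The root satisfies
\[
\bigwedge_i\dia\exists x\Box A_ix\ \land\ \Box^2\bigwedge_{i\neq j}\forall xy(A_ix\land A_jy\imp\Box^2Qxy)\ \land\ \Box^4\neg\exists xyz(Qxy\land Qyz\land Qxz).
\]
In a convergent frame, the witnesses $u_i$ have pairwise common successors $z_{ij}$. Then $z_{12}$ has a common successor with $z_{13}$ and one with $z_{23}$, and these two worlds have a common successor. There $Q$ contains a triangle, so the sentence is unsatisfiable.

\smallskip
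\emph{The remaining cases.}
Put $\ell=c+d$. Two branches leave a root with domain $\{0\}$. The first has domain $\{0,1\}$ and runs to depth $\ell-1$, where its last world sees $z_1$ and $z_2$. The second has domain $\{0,2\}$ and runs to depth $c-1$, where it splits into two paths of length $d+1$ leading to $z_1$ and $z_2$. At $z_i$ the domain is $\{0,1,2\}$, and the true atoms are $S_i$, $A1$, and $B2$. Each $z_i$ sees just one top, whose matching contains $\{1,2\}$ iff $i=1$. The frame condition is satisfied at the root, at the $z_i$, and at the tops. From any other world, all paths of length $\ell$ end in tops that are twins over its domain. So the axiom holds. For every $N\geq1$, the root satisfies
\begin{gather*}
\dia\exists x\Box^{\ell-1}Ax\ \land\ \dia\exists y\,\dia^{c-2}\bigwedge_{i=1,2}\dia\Box^d(S_i\land By)\ \land\bigwedge_{i\leq\ell+N}\Box^i\dia\top\\
{}\land\ \Box^\ell\forall xy\big(Ax\land By\imp(S_1\imp\Box^NQxy)\land(S_2\imp\Box^N\neg Qxy)\big).
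\end{gather*}

Suppose this sentence, with $N$ large, is satisfied on a frame for the axiom. Let $u$ witness the first conjunct. The second gives a world $s$ at depth $c-1$ with successors $v_1,v_2$. Choose $z_i\in R^b(u)\cap R^d(v_i)$. We shall find a common descendant of $z_1$ and $z_2$. We use boundedly many applications of seriality and of the condition, and each application of the condition joins two paths of equal length. So the descendant lies at the same bounded distance from both worlds. Extending this distance to $N$ contradicts the last conjunct.

Let $\delta_i(w)$ be the least number of steps from $w$ to a world having $z_i$ as an ancestor. The condition gives the following, where $\{i,j\}=\{1,2\}$:
\begin{itemize}
\item[(i)] if $\delta_i(w)\leq1$ and $wR^cv$, then $\delta_i(v)\leq d$;
\item[(ii)] if $\delta_i(w)\leq c$ and $wRv$, then $\delta_i(v)\leq c+d-1$;
\item[(iii)] if $\delta_i(w)\leq1$ and $\delta_j(w)\leq c$, then $z_1$ and $z_2$ have a common descendant.
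\end{itemize}
We have $\delta_1(s),\delta_2(s)\leq d+1\leq c$. If $d=0$, then (iii) applies at $s$. By~(ii), $\delta_1(v_2)\leq c+d-1$, while $\delta_2(v_2)\leq d$. So if $d=1$, then (iii) applies at $v_2$.

Let $d=2$, so that $c\geq3$. Choose $g\in R(v_2)$ with $\delta_2(g)\leq1$, and $g'\in R^c(v_2)$ with $\delta_1(g')\leq1$. The condition gives a world $z\in R^{c+1}(g)\cap R^2(g')$. By (i) followed by~(ii), $\delta_2(z)\leq c+1$. Choose $w\in R^{c-2}(z)$ with $\delta_2(w)\leq3\leq c$. As $g'R^cw$, (i) gives $\delta_1(w)\leq2$. Choose $g''\in R(w)$ with $\delta_1(g'')\leq1$; by~(ii), $\delta_2(g'')\leq c+1$. Finally, choose $w'\in R^c(g'')$ with $\delta_2(w')\leq1$. By~(i), $\delta_1(w')\leq2$, so (iii) applies at $w'$.
\end{proof}

\subsection{Completeness}

We first dispose of the cases with universal conditions. The exponents $(0,0,c,1)$ and $(0,1,c,0)$ are covered by Corollary~\ref{cor:std}, and $(0,0,0,0)$ gives $\QK$. For $(1,0,1,0)$, the axiom $\dia\phi\imp\Box\phi$ lets us give each node in Lemma~\ref{lem:tree} at most one child. For $(0,0,c,0)$ with $c\geq1$, take a tree model of a consistent formula. If it has no path of length $c$, the condition holds vacuously. Otherwise the tree is serial, because $\dia^c\top\imp\Box\dia^c\top$ is a theorem. Serial frames for this axiom satisfy $\G(2c-1,0)$, so Lemma~\ref{lem:derive} and the constant domain theorem finish the proof.

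In the other cases we have to create new worlds. A \emph{theory over} a set $V$ of variables is a maximal consistent set of formulae with free variables in $V$. It is \emph{Henkin} if it contains an instance of each of its existential formulae. We use two elementary facts.
\begin{itemize}
\item[(A)] Theories over $V_1$ and $V_2$ that agree over $V_1\cap V_2$ have a consistent union. (In a conflicting formula of the first theory, quantify existentially the variables outside $V_2$.)
\item[(B)] If $\tau$ and $\Delta$ are theories, $j\geq1$, and $\dia^j\tau\subseteq\Delta$, then $\Box^-\Delta\cup\dia^{j-1}\tau$ is consistent. Here $\dia^j\tau=\{\dia^j\theta\mid\theta\in\tau\}$. (Use that $\tau$ is closed under conjunction.)
\end{itemize}
We give each world its own countably infinite set of variables, and let $V_y$ be the union of the sets belonging to the ancestors of $y$. A \emph{labeling} assigns to each $y$ a Henkin theory $\Delta_y$ over $V_y$ such that $\Box^-\Delta_y\subseteq\Delta_{y'}$ whenever $yRy'$. If every $\dia\psi\in\Delta_y$ has a witness at a successor, then the labeling defines a model with $D_y=V_y$ in which truth is membership.

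Let $b,d\geq1$. A \emph{demand} is a triple $(w,u,v)$ with $wR^au$ and $wR^cv$. It is \emph{met} if $R^b(u)\cap R^d(v)\neq\emptyset$. A \emph{tile} for it consists of new paths of length $b$ from $u$ and of length $d$ from $v$, its \emph{sides}, ending in one new world, its \emph{join}. The axiom lets us label a tile if $u$ and $v$ share only the variables of $w$. The next lemma, proved in the appendix, ensures this.

\begin{lemma}[Common Ancestors]\label{lem:anc}
Let $a=1$, $c\geq1$, and $b=c+d-1$, where $d\geq3$, or $d=2$ and $c\leq2$. Suppose a frame is built from one point in finitely many steps. Each step adds either a new successor of a world, or a tile for an unmet demand $(w,u,v)$ in which $u$ is not an ancestor of $v$. Then, for every demand $(w,u,v)$ in which $u$ is not an ancestor of $v$, each common ancestor of $u$ and $v$ is an ancestor of $w$.
\end{lemma}

\begin{proposition}
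The logic is complete if $a=0$ and $b,d\geq1$, and for the exponents of Lemma~\ref{lem:anc}.
\end{proposition}

\begin{proof}
Start with a root whose label contains a given consistent formula. Using a fair schedule, add a successor witnessing each $\dia\psi\in\Delta_y$, and treat each demand $(w,u,v)$. If $a=0$, we always add a tile. If $a=1$, we add one only if the demand is unmet and $u$ is not an ancestor of $v$. Whenever a tile is added, $V_u\cap V_v=V_w$: this is trivial for $a=0$, and is Lemma~\ref{lem:anc} for $a=1$.

To label the tile, consider the formulae $\psi$ with free variables in $V_w$ such that $\Box^b\psi\in\Delta_u$ or $\Box^d\psi\in\Delta_v$. They form a consistent set, because $\Box^b\psi\in\Delta_u$ gives $\dia^a\Box^b\psi\in\Delta_w$, and so $\dia^d\psi\in\Delta_v$ by the axiom. Extend this set to a theory $\tau$ over $V_w$. Then $\dia^b\tau\subseteq\Delta_u$ and $\dia^d\tau\subseteq\Delta_v$. By~(B), we can label each side so that its last world $y$ before the join has $\Box^-\Delta_y\cup\tau$ consistent. Extend each of these two sets to a theory over its $V_y$. The two sets of variables intersect in $V_w$, so by~(A) the union has a Henkin extension, which labels the join.

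It remains to check the demands with $a=1$ in which $u$ is an ancestor of $v$. As $1+b=c+d$, every edge raises the depth by one, so $uR^{c-1}v$. The axiom gives $\dia^d\top\in\Delta_v$. Hence in the limit $R^d(v)$ is a non-empty subset of $R^b(u)$.
\end{proof}

In the last case, new worlds must be inserted before old ones, whose domains then grow. We therefore fix the frame first and label it in a suitable order.

\begin{proposition}
The logic is complete if $a=d=0$, $b\geq2$, and $c\geq1$.
\end{proposition}

\begin{proof}
The axiom is equivalent to $\dia^c\phi\imp\dia^b\phi$. Let $F_0$ be a single point. Obtain $F_{i+1}$ from $F_i$ by giving each world infinitely many new successors, its \emph{witnesses}, and by adding, for each path of length $c$ in $F_i$ from $w$ to $v$, a new path of length $b$ from $w$ to $v$. We call the new path a \emph{detour} and the old one its \emph{base}. We make these countably many additions one at a time, in a well-ordered sequence. No addition creates a cycle or changes reachability among existing worlds.

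\smallskip
\emph{Claim.} Let $(y,v)$ be the last edge of a detour from $w$, and let $(y',v)$ be an older edge. Then every common ancestor of $y$ and $y'$ is an ancestor of $w$.

When the detour is added, the ancestors of $y$ are those of $w$ and the inner worlds of the detour. The latter do not reach $y'$, since $v$ does not. A world added later can reach $y$ or $y'$ only through the endpoint of its own detour, and this endpoint is older than it. So the claim follows by induction on the time of creation.

\smallskip
We well-order the worlds and edges of each $F_i$ together. A new witness is placed at the end, preceded by its edge. The edges and inner worlds of a new detour to $v$ are placed, in their natural order, immediately before $v$. Each round inserts well-ordered blocks into a well-order, so the result is a well-order. Every edge lies between its source and its target. The edges into a given world appear in order of creation, and a detour comes after all edges of its base.

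Fix $i$ and a consistent formula. We label $F_i$ by recursion along this order, putting the formula in the label of the root. Each edge into a world $y'$ receives a theory over the union of the sets $V_y$, where $y$ ranges over the sources of this edge and of the earlier edges into $y'$. These theories will form an increasing chain, and $\Delta_{y'}$ is a Henkin extension of its union. The edges from $y$ to its witnesses receive extensions of $\Box^-\Delta_y\cup\{\psi\}$, chosen so that each round provides for every $\dia\psi\in\Delta_y$. If $\Box\bot\in\Delta_y$, we instead discard these witnesses, and everything whose creation depended on a discarded item. Every surviving base keeps its detour.

Consider a detour from $w$ to $v$. Let $\tau$ be the restriction to $V_w$ of the theory on the last edge of its base. Then $\dia^c\tau\subseteq\Delta_w$, so $\dia^b\tau\subseteq\Delta_w$. At the $j$th edge $(y,y')$ of the detour, (B) gives a theory over $V_y$ extending $\Box^-\Delta_y\cup\dia^{b-j}\tau$. If $j<b$, this is the first edge into $y'$, and we use that theory. If $j=b$, we must combine it with the union of the theories on the earlier edges into $v$. Both extend $\tau$, and by the claim their sets of variables intersect in $V_w$. So (A) applies, and the labeling is complete.

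Finally, regard the labeled frames as two-sorted first-order structures, with a predicate for each modal formula and a predicate $W_j$ for the worlds of $F_j$. Consider the first-order sentences saying that the sets $W_j$ increase, that domains are non-empty and increasing, that the predicates respect the Boolean connectives and quantifiers, and that $\Box\psi$ passes $\psi$ to successors. Add that the given formula is satisfied in $W_0$, that diamonds in $W_j$ have witnesses in $W_{j+1}$, and that paths of length $c$ in $W_j$ have detours in $W_{j+1}$. Every finite set of these sentences is true in some labeled $F_i$. By compactness they have a model, and its restriction to $\bigcup_jW_j$ is the required Kripke model.
\end{proof}

This concludes the proof of Theorem~\ref{thm:ls}.

\section{Conclusion}\label{sec:concl}

We have axiomatized all the Horn-characterizable QMLs of~\cite{LO} and determined when the Extended Barcan Rule can be traded for finitely many axioms. In case~(3) of Theorem~\ref{thm:horn} it cannot. There, the introduction of quantifiers under modalities, which nested sequents provide, goes beyond every finite Hilbert system with the ordinary rules. We have also determined which Lemmon--Scott axioms remain complete under quantification in standard Kripke semantics.

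Some questions remain. Theorem~\ref{thm:ls} concerns single axioms, and combinations can behave differently: convergence alone is incomplete, while quantified $\mathsf{S4.2}$ is complete~\cite{CG}. It would also be interesting to know which of the incomplete non-Horn logics have finitely axiomatizable completions. Finally, case~(a) of Proposition~\ref{prop:three} uses equality, and we have not classified arbitrary sets of path conditions in the language without it.

\appendix
\section{Proofs for Section~\ref{sec:ls}}

\begin{proof}[Proof of Lemma~\ref{lem:anc}]
We call the predecessors and successors of a world its \emph{parents} and \emph{children}. Every edge raises the depth by one, and no world gains a parent after the step that creates it. Only joins have two parents. As $b,d\geq2$, these are the last inner worlds of the sides of the join's own tile. So a world has at most one join as a child.

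Fix a world $x$, and let $C$ be the set of worlds having $x$ as an ancestor. No member of $C$ is older than $x$. A \emph{gate} is a world outside $C$ with a child in $C$. That child is either $x$ or a join.

\smallskip
\emph{(G1) A gate has exactly one child in $C$.} It has at most one join as a child, and $x$ is the only member of $C$ at its depth.

\smallskip
\emph{(G2) If two gates each reach a world outside $C$ in at most $c$ steps, this being the same world, then one is an ancestor of the other.} Otherwise the two paths first meet at a join $z\notin C$, which they enter along different sides. The side of length $b$ has $b-1\geq c$ inner worlds, so one of the gates, $g$, is among them. The only join that can be a child of $g$ is $z$. Hence the child of $g$ in $C$ is $x$, and $x$ is not a join. As $z\notin C$, the world $x$ is not on this tile, so it is younger than $z$. The other gate is not a parent of $x$, so it was created together with a join in $C$. But it is an ancestor of $z$, so that join is older than $x$, which is impossible.

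\smallskip
\emph{(G3) No gate reaches another gate in at most $c$ steps. If $c=d=2$, no two gates have a common parent.} We argue by induction on the steps. After the step that creates $x$ there are at most two gates. If there are two, they lie on different sides of one tile, and neither is an ancestor of the other. Either they have different depths, or they are the parents of the join $x$ and have no common parent.

A later step creates a gate only if it adds a tile for a demand $(w,u,v)$ with exactly one of $u,v$ in $C$. Then $w\notin C$. The new gate $g'$ is the last inner world of the side starting outside $C$, and it reaches no other gate. Suppose that another gate $g$ reaches $g'$ in at most $c$ steps.
\begin{itemize}
\item If $u\in C$, then $w$ is a gate, and $g$ reaches $v$ in fewer than $c$ steps. By (G2), $w$ reaches $g\neq w$ in at most $c$ steps, contrary to the induction hypothesis.
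\item If $v\in C$, then $g'$ lies $c+d-2$ steps after $u$. So $g=u$ and $d=2$, whence $c\leq2$. The path from $w$ to $v$ contains a gate, and it avoids $u$. That gate is $w$, or else $c=2$ and it is another child of $w$. Both contradict the induction hypothesis.
\end{itemize}

Now let $c=d=2$, and suppose $g'$ shares its parent with another gate $g$. This parent is an old world, so it is $v$; thus $u\in C$ and $w$ is a gate. The depth of $x$ is at most that of $u$, so $g$ is not a parent of $x$. Hence $g$ is a last inner world of an earlier tile, for a demand $(w_1,u_1,v_1)$, whose join $z_1$ lies in $C$. Here $w_1$ has the same depth as $w$. The new worlds of that tile are deeper than $x$, so exactly one of $u_1,v_1$ lies in $C$, and $w_1\notin C$.

If $u_1\in C$, then $v_1=v$ and $w_1$ is a gate. By (G2) and (G1), $w_1=w$ and $u_1=u$, so the demand $(w,u,v)$ was already met. Hence $v_1\in C$, and $v$ is the inner world following $u_1$. It follows that $w$ is a parent of $u_1$.

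If $w=w_1$, then by the induction hypothesis and (G1), the path from $w$ to $v_1$ passes through $u$. So $z_1$ already met the demand. Hence $w\neq w_1$, and $u_1$ is a join outside $C$ with parents $w$ and $w_1$. Then $u$ is not a join, so $u=x$. By (G2), $w_1$ is not a gate, so the middle world $y$ of the path from $w_1$ to $v_1$ lies outside $C$. As $v_1\in C$ is one step deeper than $x$, it is a join with parents $x$ and $y$. One of $x,y$ lies on the side of length three of that join, so one of their parents $w,w_1$ is the first of the two inner worlds of that side. But $w$ and $w_1$, being the parents of the join $u_1$, are last inner worlds. This contradiction proves (G3).

\smallskip
Finally, let $(w,u,v)$ be a demand, and suppose that $x$ is an ancestor of $u$ and $v$ but not of $w$. Then $w$ is a gate. A path of length $c$ from $w$ to $v$ enters $C$ from a gate, which is $w$ by (G3). By (G1) it enters at $u$. Hence $u$ is an ancestor of $v$, as required.
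\end{proof}

\end{document}
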